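\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\renewcommand*{\div}{\operatorname{div}}
\newcommand*{\curl}{\operatorname{curl}}
\newcommand*{\bydef}{\overset{\rm def}{=}}
\newcommand*{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\cH}{\mathcal{H}}
\newcommand*{\cE}{\mathcal{E}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cM}{\mathcal{M}}

\begin{document}

\title[The Poynting vector and Euler--Maxwell]{The Poynting vector and the incompressible Euler--Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ars\'enio and Houamed proved that the two-dimensional incompressible Euler--Maxwell system has global solutions of Yudovich type, with bounds uniform in the speed of light $c$, once $c$ is large enough. We give a short proof of their theorem.

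The main point is that the vorticity, corrected by the curl of a truncated Poynting vector, is transported up to an error of size $1/c$. The nonlinear estimates then close by means of two energy identities and one continuity argument, without Besov spaces, maximal parabolic regularity or a theory of damped Strichartz estimates. Dispersion is used only afterwards, through the classical Strichartz estimate for the free wave equation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this note is the Cauchy problem for the incompressible Euler--Maxwell system
\begin{equation}\label{EM}
	\begin{cases}
		\begin{aligned}
			\text{\tiny(Euler)}&&&\partial_t u +u \cdot\nabla u = - \nabla \mathfrak{p} + j \times B, &\div u =0,&
			\\
			\text{\tiny(Amp\`ere)}&&&\frac{1}{c} \partial_t E - \nabla \times B =- j , &\div E = 0,&
			\\
			\text{\tiny(Faraday)}&&&\frac{1}{c} \partial_t B + \nabla \times E  = 0 , &\div B = 0,&
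			\\
			\text{\tiny(Ohm)}&&&j= \sigma \big( cE + P(u \times B)\big), &\div j = 0.&
		\end{aligned}
	\end{cases}
\end{equation}
The velocity $u$, the electromagnetic field $(E,B)$ and the current $j$ depend on $(t,x)\in\R^+\times\R^2$ and have three components each. The constants $c>0$ and $\sigma>0$ are the speed of light and the conductivity, and $P$ is the Leray projector. The solutions to be constructed have the \emph{normal structure}
\begin{equation}\label{normal}
	u=(u_1,u_2,0),\qquad E=(E_1,E_2,0),\qquad B=(0,0,b).
\end{equation}

Multiplying the first three equations by $u$, $cE$ and $cB$ shows that smooth solutions satisfy, with equality, the energy inequality
\begin{equation}\label{energy}
	\norm{(u,E,B)(t)}_{L^2}^2+\frac 2\sigma\int_0^t\norm{j(\tau)}_{L^2}^2d\tau
	\leq \cE_0^2\bydef\norm{(u_0,E_0,B_0)}_{L^2}^2.
\end{equation}
Weak solutions are understood in the sense of distributions, Euler's equation being tested against divergence-free fields. We always choose their representative which is weakly continuous in time with values in $L^2$.

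\subsection{Main result}

We give a new proof of the following theorem of Ars\'enio and Houamed \cite[Theorem 1.1]{ah}.

\begin{thm}\label{main}
	Fix $2<p<\infty$ and $\frac 74<s<2$. Let $u_0\in H^1\cap\dot W^{1,p}(\R^2)$ and $E_0,B_0\in H^s(\R^2)$ be divergence-free fields with the structure \eqref{normal}. There exists $c_0>0$ such that, for every $c>c_0$, the system \eqref{EM} has a global weak solution with these data which satisfies \eqref{normal}, \eqref{energy} and, uniformly in $c$, the bounds
	\begin{equation}\label{bounds}
		\begin{gathered}
			u\in L^\infty(\R^+; H^1\cap \dot W^{1,p}),
			\qquad
			(E,B)\in L^\infty(\R^+; H^s),
			\\
			(cE,B)\in L^2(\R^+;\dot H^1),
			\qquad
			cE\in L^2(\R^+;\dot H^s),
			\qquad
			(E,B)\in L^2(\R^+;\dot W^{1,\infty}).
		\end{gathered}
	\end{equation}

	Suppose in addition that $\nabla\times u_0\in L^\infty$. Then $\nabla\times u\in L^\infty(\R^+;L^\infty)$, and $(u,E,B)$ coincides with every weak solution $(\bar u,\bar E,\bar B)$, with or without the normal structure, which has the same data, satisfies \eqref{energy} and is such that, locally in time,
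	\begin{equation}\label{class}
		(\bar u, \bar E,\bar B)\in L^\infty_tL^2_x,
		\qquad \bar u \in L^{2}_tL^\infty_x,
		\qquad \bar j \in L^{2}_{t,x}.
	\end{equation}
\end{thm}

The proof also shows that the $L^\infty$ bound on the vorticity is uniform in $c$, and that one can take
\begin{equation*}
	c_0=C\big(1+\norm{u_0}_{H^1\cap\dot W^{1,p}}+\norm{(E_0,B_0)}_{H^s}\big)^5,
\end{equation*}
where $C$ depends only on $p$, $s$ and $\sigma$. The threshold found in \cite{ah} is exponential in the energy but linear in the higher norms, so neither threshold is always the smaller one.

\begin{rem}
	In \cite{ah}, the energy inequality for $(\bar u,\bar E,\bar B)$ is assumed in the proof of uniqueness, although it is not repeated in the statement. It cannot be dropped. Indeed, the Euler equations have nonzero bounded weak solutions with compact support in space and time \cite{ds}, and these solve \eqref{EM} in the class \eqref{class}, with $\bar E=\bar B=0$ and zero data.
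\end{rem}

\subsection{Earlier work on incompressible plasmas}

For $E=B=0$, Theorem \ref{main} goes back to Yudovich \cite{y}. For viscous planar fluids, global solutions were built by Masmoudi \cite{m}, and bounds uniform in $c$ are due to Ars\'enio and Gallagher \cite{ag}.

The only proof of Theorem \ref{main} that we know of is the original one. It combines damped Strichartz estimates, maximal regularity for the heat equation, paraproduct estimates in Chemin--Lerner spaces and an iteration over a partition of the time axis. It also yields finer statements in Besov spaces, including the endpoint $\dot B^{7/4}_{2,1}$, which we do not address. More recently, Houamed showed that the problem is mildly ill-posed in the Yudovich class without the normal structure \cite{h1}. He also proved local well-posedness, for fixed $c$, with $(E_0,B_0)\in H^{3/2}$, by estimating $\nabla b$ along particle paths \cite{h2}.

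No result of \cite{ah} is used below, but several of its ideas are. These are the splitting of frequencies at $|\xi|=c$, the use of the normal structure to estimate $P(u\times B)$, an ``almost-parabolic'' identity close to \eqref{cross:identity}, and the proof of uniqueness, which we reproduce in a shortened form.

The work closest to our treatment of the vorticity is that of Ars\'enio, Hassainia and Houamed \cite{ahh} on axisymmetric viscous plasmas. Following the study of the limit $c\to\infty$ in \cite{ah2}, they eliminate $j$ by Amp\`ere's equation and regard $\frac 1c\partial_tE$ as an error. They estimate this error directly, for data whose initial current is bounded uniformly in $c$, and they rely on the linear theory of \cite{ah}. We remove it instead by a change of unknown, which is a normal form in the sense of Shatah \cite{sh}. The underlying link between the Lorentz force and the Poynting vector $E\times B$ is classical; see \cite{as} for its role in hydrodynamic limits.

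\subsection{Strategy of proof}

Under \eqref{normal}, the vorticity $\omega=\partial_1u_2-\partial_2u_1$ solves
\begin{equation}\label{vorticity}
	\partial_t\omega+u\cdot\nabla\omega=-j\cdot\nabla b.
\end{equation}
Suppose that the data are of size $M$, and that $u$ stays of size $M$ in $H^1\cap\dot W^{1,q}$ for some $q>2$. If $c\gg M^2$, energy estimates bound the electromagnetic field by $M^3$. Inserting this into \eqref{vorticity} gives only $\omega=O(M^6)$, and the argument does not close. In \cite{ah}, this obstacle is overcome by making the main estimates linear in the unknown norms, which is what calls for a sharp linear theory.

We keep the crude estimates and gain a factor $1/c$ instead. Since $(\nabla\times B)\cdot\nabla b=0$, the right-hand side of \eqref{vorticity} equals $\frac 1c\partial_tE\cdot\nabla b$. Moving the time derivative onto $b$ and using Faraday's equation produces a term quadratic in $E$, and $E$ is $O(1/c)$ in $L^2_tH^s$. This step costs a derivative, so we apply it only to the part $b_<$ of $b$ with frequencies below $c$. The remaining part of $b$ is already $O(1/c)$ in $L^2_tH^s$. We are thus led to the unknown
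\begin{equation*}
	\omega-\frac 1cE\cdot\nabla b_<=\curl\Big(u+\frac 1cE\times B_<\Big),
\end{equation*}
which is transported up to an error $O(M^6/c)$. For $c\gg M^5$, a continuity argument concludes.

None of this uses dispersion. The Lipschitz bound in \eqref{bounds} is then a linear consequence of the energy bounds, and it propagates the remaining Lebesgue norms of $\omega$.

\subsection{Notation and classical inequalities}

The change of variables $(t,x)\mapsto(\sigma t,\sigma x)$ leaves $c$ unchanged and reduces the problem to $\sigma=1$, which we assume from now on. We also assume that $c\geq 1$.

Except in Section \ref{section:uniqueness}, all fields have the normal structure, and we view $u$, $E$ and $j$ as planar. We write $\curl v=\partial_1v_2-\partial_2v_1$ and $\nabla^\perp b=(\partial_2b,-\partial_1b)$, so that $\nabla\times B=\nabla^\perp b$ and
\begin{equation}\label{curl}
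	\curl(v\times B)=-v\cdot\nabla b\qquad\text{whenever }\div v=0.
\end{equation}
We set $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\norm{f}_{H^s}=\norm{\langle D\rangle^sf}_{L^2}$, and we denote the scalar product of $L^2$ by $\langle\cdot,\cdot\rangle$. Low and high frequencies are defined by
\begin{equation*}
	f_<\bydef\mathbf{1}_{\{|D|\leq c\}}f,\qquad f_>\bydef f-f_<.
\end{equation*}
A function of $(t,x)$ is called \emph{smooth} if it is $C^1$ in time with values in $H^k$, for every $k$.

Throughout, $s$ and $q$ are exponents such that
\begin{equation*}
	1<s<2,\qquad 2<q\leq\frac 2{2-s}.
\end{equation*}
The condition $s>\frac 74$ will be stated where it is needed. Unless otherwise indicated, the constants denoted by $C$ or implied by $\lesssim$ depend only on $s$ and $q$. In particular, they depend neither on $c$ nor on the time interval.

We use the following textbook facts, for which we refer to \cite{bcd}. The space $H^s$ is an algebra contained in $L^2\cap L^\infty$, and $H^{s-1}\subset L^a$ for $2\leq a\leq q$. Hence
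\begin{equation}\label{holder}
	\norm{f\cdot\nabla g}_{L^a}\lesssim\norm{f}_{L^\infty}\norm{g}_{H^s}\lesssim\norm{f}_{H^s}\norm{g}_{H^s},
	\qquad 2\leq a\leq q.
\end{equation}
For divergence-free $u\in H^1$, the Calder\'on--Zygmund inequality reads
\begin{equation}\label{CZ}
	\norm{\nabla u}_{L^a}\leq Ca\norm{\omega}_{L^a},\qquad 2\leq a<\infty.
\end{equation}
Together with the Gagliardo--Nirenberg inequality, it gives
\begin{equation*}
	\norm{u}_{L^\infty}+\norm{\nabla u}_{L^2\cap L^q}\lesssim\norm{u}_X\bydef\norm{u}_{L^2}+\norm{\omega}_{L^2}+\norm{\omega}_{L^q}.
\end{equation*}
Finally, if $\hat f$ is supported in $\{\frac N2\leq|\xi|\leq 2N\}\subset\R^2$, then $\|e^{\pm it|D|}f\|_{L^4(\R;L^\infty)}\lesssim N^{3/4}\norm{f}_{L^2}$. This is the Strichartz estimate for free waves (see \cite{kt} or \cite[Section 8.3]{bcd}). Summing over dyadic $N$ yields
\begin{equation}\label{strichartz}
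	\big\|\nabla e^{\pm it|D|}f\big\|_{L^4(\R;L^\infty)}\lesssim\norm{f}_{H^s},\qquad\text{if }s>\tfrac 74.
\end{equation}

\section{Linear estimates on Maxwell's system}\label{section:linear}

In this section, $(E,b,j)$ is any smooth solution on $[0,T]$ of the linear equations
\begin{equation}\label{maxwell}
	\frac 1c\partial_tE=\nabla^\perp b-j,\qquad\frac 1c\partial_tb=-\curl E,\qquad\div E=\div j=0.
\end{equation}
All norms in time are taken over $[0,T]$. The size of the solution is measured by
\begin{equation*}
	\cH\bydef\norm{(E,b)}_{L^\infty_tH^s}+\norm{(j,\,cE,\,\nabla b_<,\,cb_>)}_{L^2_tH^s}.
\end{equation*}

\subsection{Dissipation}

The energy identity controls $j$ and $cE$. To control $b$, we differentiate a cross term, as is customary for partially dissipative hyperbolic systems \cite{sk}.

\begin{lem}\label{lem:dissipation}
	One has
	\begin{equation}\label{linear:1}
		\cH\lesssim\norm{(E_0,b_0)}_{H^s}+\norm{j-cE}_{L^2_tH^s}
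	\end{equation}
	and, for any $1\leq K\leq c$,
	\begin{equation}\label{linear:2}
		\norm{\nabla b}_{L^2_tH^{s-1}}\lesssim K\big(\norm{j}_{L^2_tL^2}+\norm{E}_{L^\infty_tL^2}\big)+\Big(\frac Kc+\frac 1K\Big)\cH.
	\end{equation}
\end{lem}

\begin{proof}
	Since $\langle E,\nabla^\perp b\rangle=\langle\curl E,b\rangle$ and $\norm{\curl E}_{L^2}=\norm{\nabla E}_{L^2}$, we obtain from \eqref{maxwell} the two identities
	\begin{align}
		\frac d{dt}\norm{(E,b)}_{H^s}^2&=-2\langle cE,j\rangle_{H^s}=\norm{j-cE}_{H^s}^2-\norm{j}_{H^s}^2-\norm{cE}_{H^s}^2,
		\label{energy:identity}
		\\
		\frac 1c\frac d{dt}\langle E,\nabla^\perp b\rangle&=\norm{\nabla b}_{L^2}^2-\langle j,\nabla^\perp b\rangle-\norm{\nabla E}_{L^2}^2.
		\label{cross:identity}
	\end{align}
	Integrating \eqref{cross:identity} in time and using Young's inequality gives
	\begin{equation}\label{cross}
		\norm{\nabla b}_{L^2_tL^2}^2\leq\norm{j}_{L^2_tL^2}^2+2\norm{\nabla E}_{L^2_tL^2}^2+\frac 4c\norm{E}_{L^\infty_tL^2}\norm{\nabla b}_{L^\infty_tL^2}.
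	\end{equation}

	Let $\Lambda=\langle D\rangle^s\min\{1,c|D|^{-1}\}$. The triple $(\Lambda E,\Lambda b,\Lambda j)$ also solves \eqref{maxwell}, and the symbol of $\Lambda$ satisfies $\Lambda(\xi)\leq\langle\xi\rangle^s$ and $|\xi|\Lambda(\xi)\leq c\langle\xi\rangle^s$. Applying \eqref{cross} to this triple, we find that
	\begin{equation*}
		\norm{(\nabla b_<,cb_>)}_{L^2_tH^s}^2=\norm{\nabla\Lambda b}_{L^2_tL^2}^2
		\leq\norm{j}_{L^2_tH^s}^2+2\norm{cE}_{L^2_tH^s}^2+4\norm{(E,b)}_{L^\infty_tH^s}^2.
	\end{equation*}
	The three terms on the right are controlled by integrating \eqref{energy:identity}. This proves \eqref{linear:1}.

	Next, \eqref{cross} itself shows that
	\begin{equation*}
		\norm{\nabla b}_{L^2_tL^2}\lesssim\norm{j}_{L^2_tL^2}+\norm{E}_{L^\infty_tL^2}+\frac{\cH}c.
	\end{equation*}
	Moreover, distinguishing the cases $|\xi|\leq K$ and $|\xi|>K$, we have
	\begin{equation*}
		|\xi|\langle\xi\rangle^{s-1}\leq 2K|\xi|+K^{-1}\min\{|\xi|,c\}\langle\xi\rangle^s.
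	\end{equation*}
	Thus $\norm{\nabla b}_{L^2_tH^{s-1}}\leq 2K\norm{\nabla b}_{L^2_tL^2}+K^{-1}\cH$, and \eqref{linear:2} follows.
\end{proof}

\subsection{Dispersion}

The functional $\cH$ already controls $c(E_>,b_>)$ in $L^2_tH^s$. We may therefore add the same damping term to both sides of the equations and work with the free propagator. This is a continuous version of the familiar summation of Strichartz estimates over short time intervals (see \cite{bgt}, for instance).

\begin{lem}\label{lem:lipschitz}
	If $s>\frac 74$, then $\norm{\nabla(E,b)}_{L^2_tL^\infty}\lesssim\cH$.
\end{lem}

\begin{proof}
	For low frequencies, $\norm{\nabla(E_<,b_<)}_{L^2_tL^\infty}\lesssim\norm{(cE,\nabla b_<)}_{L^2_tH^s}\leq\cH$.

	For high frequencies, let $\cM(E,b)=(\nabla^\perp b,-\curl E)$ act on pairs with $\div E=0$. Then $\cM^2=\Delta$, so that $e^{t\cM}=\cos(t|D|)+\sin(t|D|)|D|^{-1}\cM$, where $|D|^{-1}\cM$ is bounded on $H^s$. By the Cauchy--Schwarz inequality and \eqref{strichartz}, any such pair $f$ satisfies
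	\begin{equation}\label{weighted}
		\int_0^\infty e^{-c^2t}\norm{\nabla e^{ct\cM}f}_{L^\infty}^2dt
		\leq\frac 1c\norm{\nabla e^{ct\cM}f}_{L^4(\R;L^\infty)}^2
		\lesssim c^{-\frac 32}\norm{f}_{H^s}^2.
	\end{equation}
	Now, $F=(E_>,b_>)$ solves
	\begin{equation*}
		\partial_tF+c^2F-c\cM F=cG,\qquad G\bydef cF-(j_>,0),
	\end{equation*}
	and $\norm{G}_{L^2_tH^s}\lesssim\cH$. Duhamel's formula and the Cauchy--Schwarz inequality, together with $\int_0^\infty c^2e^{-c^2\tau}d\tau=1$, give
	\begin{equation*}
		\norm{\nabla F(t)}_{L^\infty}^2\leq 2e^{-c^2t}\norm{\nabla e^{ct\cM}F(0)}_{L^\infty}^2
		+2\int_0^te^{-c^2(t-\tau)}\big\|\nabla e^{c(t-\tau)\cM}G(\tau)\big\|_{L^\infty}^2d\tau.
	\end{equation*}
	We integrate in $t$ and use Fubini's theorem and \eqref{weighted} to conclude that
	\begin{equation*}
		\norm{\nabla F}_{L^2_tL^\infty}^2\lesssim c^{-\frac 32}\big(\norm{F(0)}_{H^s}^2+\norm{G}_{L^2_tH^s}^2\big)\lesssim\cH^2.\qedhere
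	\end{equation*}
\end{proof}

\section{Global solutions for ideal planar plasmas}

We return to the full system. The functional $\cH$ keeps its meaning, with $j$ now given by Ohm's law.

\subsection{Smooth solutions and compactness}

The two lemmas below are routine adaptations of the local theory of the Euler equations \cite[Chapter 3]{mb}. In this subsection only, constants may depend on $c$. With $W=(u,E,b)$ and $j=cE+P(u\times B)$, the system \eqref{EM} reads
\begin{equation*}
	\partial_tW=\cF(W)\bydef\big(P(j\times B-u\cdot\nabla u),\ c\nabla^\perp b-cj,\ -c\curl E\big).
\end{equation*}

\begin{lem}\label{lem:compactness}
	Let $\Pi_n$ be either the identity or $\mathbf{1}_{\{|D|\leq n\}}$. Let $W_n$ be smooth solutions of $\partial_tW_n=\Pi_n\cF(W_n)$, with $\div u_n=\div E_n=0$, which are bounded in $L^\infty([0,T];H^1\cap L^\infty)$. Then a subsequence converges in $C([0,T];L^2_{\rm loc})$ to a weak solution $W$ of \eqref{EM} with $\partial_tW\in L^\infty_tL^2$, and $j_n\rightharpoonup j$ in $L^2_{t,x}$.
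\end{lem}

\begin{proof}
	By H\"older's inequality, $j_n$, $\cF(W_n)$ and $\partial_tW_n$ are bounded in $L^\infty_tL^2$. The theorems of Rellich and Arzel\`a--Ascoli provide a subsequence converging in $C([0,T];L^2_{\rm loc})$. Then $u_n\times B_n\rightharpoonup u\times B$, and hence $j_n\rightharpoonup j$, in $L^2_{t,x}$. In each of the products $u_n\cdot\nabla u_n$ and $j_n\times B_n$, one factor converges weakly and the other strongly in $L^2_{\rm loc}$. Therefore $\Pi_n\cF(W_n)\rightharpoonup\cF(W)$ in $L^2_{t,x}$.
\end{proof}

\begin{lem}\label{lem:local}
	For any divergence-free data in $\bigcap_kH^k$, the system \eqref{EM} has a smooth solution on an interval $[0,T^*)$ such that either $T^*=\infty$ or, on this interval,
	\begin{equation}\label{criterion}
		\norm{(u,b)}_{L^\infty_{t,x}}+\norm{\omega}_{L^\infty_t(L^2\cap L^\infty)}+\norm{j}_{L^1_tL^\infty}=\infty.
	\end{equation}
\end{lem}

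\begin{proof}
	For integers $k\geq 3$ and divergence-free $u$, recall the classical inequalities (see \cite{bkm} and \cite[Chapter 3]{mb})
	\begin{gather}
		\norm{fg}_{H^k}\leq C_k\big(\norm{f}_{L^\infty}\norm{g}_{H^k}+\norm{g}_{L^\infty}\norm{f}_{H^k}\big),
		\quad
		|\langle u\cdot\nabla u,u\rangle_{H^k}|\leq C_k\norm{\nabla u}_{L^\infty}\norm{u}_{H^k}^2,
		\label{moser}
		\\
		\norm{\nabla u}_{L^\infty}\leq C\big(1+\norm{\omega}_{L^2\cap L^\infty}\big)\log\big(e+\norm{u}_{H^3}\big).
		\label{log}
	\end{gather}
	By \eqref{moser}, we have $\norm{j}_{H^k}\leq C_k(1+\norm{(u,b)}_{L^\infty})\norm{W}_{H^k}$. As the terms $c\nabla^\perp b$ and $-c\curl E$ cancel in the scalar product, it follows that
	\begin{equation}\label{tame}
		\langle\cF(W),W\rangle_{H^k}\leq C_k\big(1+\norm{\nabla u}_{L^\infty}+\norm{j}_{L^\infty}+\norm{(u,b)}_{L^\infty}^2\big)\norm{W}_{H^k}^2.
	\end{equation}
	The factor in parentheses is at most $C(1+\norm{W}_{H^3}^2)$.

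	Take $\Pi_n=\mathbf{1}_{\{|D|\leq n\}}$. The problem $\partial_tW_n=\Pi_n\cF(W_n)$, $W_n(0)=\Pi_nW_0$, is an ordinary differential equation, with polynomial right-hand side, in the space of $W\in\Pi_nL^2$ with $\div u=\div E=0$. By \eqref{tame}, its solution is bounded in $H^3$, and then in every $H^k$, uniformly in $n$, up to a time which depends only on $c$ and on an upper bound for $\norm{W_0}_{H^3}$. Lemma \ref{lem:compactness} gives a solution of \eqref{EM} which is bounded in every $H^k$, and hence smooth.

	Iterating this construction, we reach a time $T^*$ such that $\norm{W(t)}_{H^3}$ is unbounded if $T^*<\infty$. If $T^*$ and the left-hand side of \eqref{criterion} were both finite, then \eqref{tame}, \eqref{log} and Gr\"onwall's lemma would bound $\log(e+\norm{W(t)}_{H^3})$ on $[0,T^*)$, a contradiction.
\end{proof}

\subsection{A product law}

The source term in \eqref{linear:1} is $j-cE=P(u\times B)$. It is estimated as follows.

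\begin{lem}\label{lem:product}
	If $u,b\in\bigcap_kH^k$ and $\div u=0$, then $\norm{P(u\times B)}_{H^s}\lesssim\norm{u}_X\norm{\nabla b}_{H^{s-1}}$.
\end{lem}

\begin{proof}
	The field $h=P(u\times B)$ is divergence-free and $\curl h=-u\cdot\nabla b$, by \eqref{curl}. Multiplication by $u$ is bounded on $L^2$ and on $H^1$, with norm at most $C\norm{u}_X$, because $\nabla u\in L^q$ and $H^1\subset L^{2q/(q-2)}$. By interpolation, it is bounded on $H^{s-1}$, whence
	\begin{equation*}
		\norm{\nabla h}_{H^{s-1}}=\norm{u\cdot\nabla b}_{H^{s-1}}\lesssim\norm{u}_X\norm{\nabla b}_{H^{s-1}}.
	\end{equation*}

	It remains to see that $\norm{h}_{L^2}\lesssim\norm{u}_{L^2}\norm{\nabla b}_{L^2}$. This is Wente's inequality \cite{w}, and we include a proof. We have $\hat u(\eta)\cdot\eta=0$ and $|\det(\eta,\xi-\eta)|=|\det(\xi,\xi-\eta)|\leq\min\{|\xi|,|\eta|\}|\xi-\eta|$, so that
	\begin{equation*}
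		|\hat h(\xi)|=\frac{|\widehat{u\cdot\nabla b}(\xi)|}{|\xi|}
		\lesssim\int_{\R^2}\frac{|\hat u(\eta)|\,|\widehat{\nabla b}(\xi-\eta)|}{\max\{|\xi|,|\eta|\}}d\eta.
	\end{equation*}
	For nonnegative $f_1,f_2,f_3\in L^2$, the Cauchy--Schwarz inequality in $(\xi,\eta)$ gives
	\begin{equation*}
		\iint_{|\eta|\leq|\xi|}\frac{f_1(\xi)}{|\xi|}\,f_2(\eta)f_3(\xi-\eta)\,d\eta d\xi
		\leq\sqrt\pi\norm{f_1}_{L^2}\norm{f_2}_{L^2}\norm{f_3}_{L^2}.
	\end{equation*}
	The region $|\xi|\leq|\eta|$ is symmetric, and the claim follows by duality.
\end{proof}

\subsection{Control of the electromagnetic field}

\begin{lem}\label{lem:field}
	There is a constant $C_0$ with the following property. If a smooth solution of \eqref{EM} on $[0,T]$ satisfies $\norm{u}_{L^\infty_tX}\leq 2M$, where $M\geq 1$ and $c\geq C_0M^2$, then
	\begin{equation*}
		\cH\lesssim\norm{(E_0,b_0)}_{H^s}+M^2\cE_0.
	\end{equation*}
\end{lem}

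\begin{proof}
	Lemmas \ref{lem:dissipation} and \ref{lem:product} and the energy inequality \eqref{energy} provide a constant $C_1\geq 1$ such that
	\begin{equation*}
		\cH\leq C_1\norm{(E_0,b_0)}_{H^s}+C_1MK\cE_0+C_1M\Big(\frac Kc+\frac 1K\Big)\cH,
	\end{equation*}
	for all $1\leq K\leq c$. Choose $K=4C_1M$ and $C_0=16C_1^2$. Then $c\geq K^2$, so the last term is at most $\frac 12\cH$. Since $\cH$ is finite, it can be absorbed.
\end{proof}

\subsection{Control of the vorticity}

The next lemma is the key to the proof. Recall that the flow of a smooth divergence-free field $u$ preserves the Lebesgue measure, so that any smooth $f$ satisfies
\begin{equation}\label{transport}
	\norm{f(t)}_{L^a}\leq\norm{f(0)}_{L^a}+\norm{(\partial_t+u\cdot\nabla)f}_{L^1_tL^a},\qquad 2\leq a\leq\infty.
\end{equation}

\begin{lem}\label{lem:vorticity}
	Any smooth solution of \eqref{EM} on $[0,T]$ satisfies
	\begin{equation*}
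		\norm{\omega}_{L^\infty_tL^a}\leq\norm{\omega_0}_{L^a}+\frac Cc\bigg(1+\frac{\norm{u}_{L^\infty_{t,x}}}c\bigg)\cH^2,
		\qquad 2\leq a\leq q.
	\end{equation*}
\end{lem}

\begin{proof}
	Let $\theta=\frac 1cE\cdot\nabla b_<$. From \eqref{vorticity}, $\nabla^\perp b\cdot\nabla b=0$ and \eqref{maxwell}, we have
	\begin{equation*}
		(\partial_t+u\cdot\nabla)\omega=(\nabla^\perp b-j)\cdot\nabla b,
		\qquad
		\partial_t\theta=(\nabla^\perp b-j)\cdot\nabla b_<-E\cdot\nabla\curl E_<.
	\end{equation*}
	Subtracting, and using that $\nabla^\perp b_>\cdot\nabla b_>=0$, we arrive at
	\begin{equation}\label{normal:form}
		(\partial_t+u\cdot\nabla)(\omega-\theta)=(\nabla^\perp b_<-j)\cdot\nabla b_>+E\cdot\nabla\curl E_<-u\cdot\nabla\theta.
	\end{equation}
	Every term on the right contains $E$ or $b_>$, whose norms in $L^2_tH^s$ are at most $\cH/c$. More precisely, \eqref{holder} and the algebra property of $H^s$ give
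	\begin{align*}
		\norm{(\nabla^\perp b_<-j)\cdot\nabla b_>}_{L^1_tL^a}
		&\lesssim\norm{(\nabla b_<,j)}_{L^2_tH^s}\norm{b_>}_{L^2_tH^s}\leq c^{-1}\cH^2,
		\\
		\norm{E\cdot\nabla\curl E_<}_{L^1_tL^a}
		&\lesssim\norm{E}_{L^2_tH^s}\norm{cE}_{L^2_tH^s}\leq c^{-1}\cH^2,
		\\
		\norm{u\cdot\nabla\theta}_{L^1_tL^a}
		&\lesssim c^{-1}\norm{u}_{L^\infty_{t,x}}\norm{E}_{L^2_tH^s}\norm{\nabla b_<}_{L^2_tH^s}\leq c^{-2}\norm{u}_{L^\infty_{t,x}}\cH^2,
		\\
		\norm{\theta}_{L^\infty_tL^a}
		&\lesssim c^{-1}\norm{E}_{L^\infty_tH^s}\norm{b}_{L^\infty_tH^s}\leq c^{-1}\cH^2.
	\end{align*}
	It only remains to apply \eqref{transport} to $\omega-\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{main}: existence}

Let $p$ and $s$ be as in the theorem, and set $q=\min\{p,\frac 2{2-s}\}$. Consider first divergence-free data in $\bigcap_kH^k$ such that
\begin{equation}\label{size}
	\norm{u_0}_X+\norm{(E_0,b_0)}_{H^s}\leq M,
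\end{equation}
for some $M\geq 1$. Assume that $c\geq C_*M^5$, where $C_*\geq C_0$ is fixed below, and let $W$ be the smooth solution on $[0,T^*)$ given by Lemma \ref{lem:local}.

\medskip
\noindent{\bf The nonlinear estimate.}
Suppose that $\norm{u(t)}_X\leq 2M$ on some interval $[0,T]\subset[0,T^*)$. Then $\cH\lesssim M^3$, by Lemma \ref{lem:field}, and $\norm{u}_{L^\infty_{t,x}}\lesssim M\leq c$. The energy inequality and Lemma \ref{lem:vorticity} imply, for $t\leq T$, that
\begin{equation*}
	\norm{u(t)}_X\leq\cE_0+\norm{\omega_0}_{L^2}+\norm{\omega_0}_{L^q}+C\frac{M^6}c\leq M+C\frac{M^6}c\leq\frac 32M,
\end{equation*}
provided that $C_*\geq 2C$. As $t\mapsto\norm{u(t)}_X$ is continuous and $\norm{u_0}_X\leq M$, we conclude that
\begin{equation}\label{uniform:1}
	\norm{u}_{L^\infty_tX}\leq 2M
	\quad\text{and}\quad
	\cH\lesssim M^3
	\qquad\text{on }[0,T^*).
\end{equation}

\medskip
\noindent{\bf Lipschitz bound and continuation.}
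Lemma \ref{lem:lipschitz} now bounds $\nabla b$ in $L^2_tL^\infty$, while $\cH$ bounds $j$ in $L^2_t(L^2\cap L^\infty)$. Applying \eqref{transport} directly to \eqref{vorticity}, we obtain
\begin{equation}\label{uniform:2}
	\norm{\nabla(E,b)}_{L^2_tL^\infty}\lesssim M^3
	\quad\text{and}\quad
	\norm{\omega}_{L^\infty_tL^a}\leq\norm{\omega_0}_{L^a}+CM^6,\qquad 2\leq a\leq\infty.
\end{equation}
Hence \eqref{criterion} cannot hold on a bounded interval, and $T^*=\infty$.

\medskip
\noindent{\bf Conclusion of proof.}
For the data of the theorem, we have $\omega_0\in L^2\cap L^p\subset L^q$. Set
\begin{equation*}
	M=1+\norm{u_0}_X+\norm{(E_0,b_0)}_{H^s},\qquad c_0=C_*M^5,
\end{equation*}
and fix $c>c_0$. Convolution with a nonnegative mollifier $\rho_n$ increases neither the norms in \eqref{size}, nor the energy, nor $\norm{\omega_0}_{L^a}$. The data $\rho_n*W_0$ thus give rise to global smooth solutions $W_n$ which satisfy \eqref{energy}, \eqref{uniform:1} and \eqref{uniform:2} uniformly in $n$. By Lemma \ref{lem:compactness} and a diagonal extraction, a subsequence converges to a global weak solution $W$ with data $W_0$. It inherits \eqref{energy}, \eqref{uniform:1} and \eqref{uniform:2} by weak lower semicontinuity.

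These estimates do not involve $c$, and they contain \eqref{bounds}. Indeed, the bound on $u$ in $\dot W^{1,p}$ follows from \eqref{CZ} and \eqref{uniform:2} with $a=p$, and $\norm{\nabla b}_{L^2_tL^2}\lesssim\norm{(\nabla b_<,cb_>)}_{L^2_tH^s}\leq\cH$. The other bounds can be read off directly. Finally, the case $a=\infty$ of \eqref{uniform:2} bounds $\omega$ in $L^\infty_{t,x}$ when $\omega_0\in L^\infty$. \qed

\begin{rem}
	The proof of \eqref{uniform:1} is valid for all $1<s<2$. If $s\leq\frac 74$, the smooth solutions are still global, for $C_*$ large enough. Indeed, the condition on $c$ in Lemma \ref{lem:field} involves only a bound on $\norm{u}_X$, so Lemmas \ref{lem:field} and \ref{lem:lipschitz} can be applied with the exponent $\frac{15}8$, and the same $q$, to exclude \eqref{criterion}. Therefore, the existence part of Theorem \ref{main} holds for every $1<s<2$, if one replaces $p$ by $q$ and omits the Lipschitz bound in \eqref{bounds}.
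\end{rem}

\subsection{Proof of Theorem \ref{main}: uniqueness}\label{section:uniqueness}

We follow the argument of \cite{ah}, which extends that of Yudovich \cite{y}. Assume that $\omega_0\in L^\infty$. The solution $W=(u,E,B)$ built above satisfies
\begin{equation*}
	W\in L^\infty_tH^1,\quad\partial_tW\in L^\infty_tL^2,\quad u\in L^\infty_t(L^\infty\cap W^{1,q}),\quad\omega\in L^\infty_t(L^2\cap L^\infty),\quad j\in L^2_tL^\infty.
\end{equation*}
Let $\bar W=(\bar u,\bar E,\bar B)$ be another solution as in the theorem, and write $\tilde W=\bar W-W$ and $\tilde j=\bar j-j$.

We first claim that each solution may be used as a test function for the other. By \eqref{class}, we have $\bar u\otimes\bar u\in L^2_tL^2$, $\bar j\times\bar B\in L^2_tL^1$ and $\partial_t\bar W\in L^2_tH^{-2}$, locally in time. We can therefore differentiate $\langle\bar W,\rho_n*W\rangle$ in time. We can then let $n\to\infty$, because $\rho_n*W\to W$ in $L^2_tH^1$, $\rho_n*u\to u$ in $L^2_tL^\infty$ and $\rho_n*\partial_tW\to\partial_tW$ in $L^2_tL^2$, locally in time. The curl terms cancel, and we are left with
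\begin{equation*}
	\frac d{dt}\langle\bar W,W\rangle
	=\langle\tilde u\cdot\nabla u,\bar u\rangle+\langle\bar j\times\bar B,u\rangle+\langle j\times B,\bar u\rangle-\langle\bar j,cE\rangle-\langle j,c\bar E\rangle.
\end{equation*}
Since $j$ and $\bar j$ are divergence-free, Ohm's law gives $\langle\bar j,cE\rangle=\langle\bar j,j\rangle+\langle\bar j\times B,u\rangle$ and $\langle j,c\bar E\rangle=\langle\bar j,j\rangle+\langle j\times\bar B,\bar u\rangle$. Also, $\langle\tilde u\cdot\nabla u,u\rangle=0$. Hence
\begin{equation*}
	\frac d{dt}\langle\bar W,W\rangle+2\langle\bar j,j\rangle
	=R\bydef\langle\tilde u\cdot\nabla u,\tilde u\rangle+\langle\tilde j\times\tilde B,u\rangle-\langle j\times\tilde B,\tilde u\rangle.
\end{equation*}
Combining this identity with the two energy inequalities, we find that $y\bydef\|\tilde W\|_{L^2}^2$ satisfies
\begin{equation*}
	y(t)+2\int_0^t\|\tilde j\|_{L^2}^2d\tau\leq 2\int_0^t|R|d\tau.
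\end{equation*}

For any $2\leq a<\infty$, H\"older's and Young's inequalities give
\begin{equation*}
	2|R|\leq 2\norm{\nabla u}_{L^a}\norm{\tilde u}_{L^\infty}^{\frac 2a}y^{1-\frac 1a}
	+2\|\tilde j\|_{L^2}^2+\big(\norm{u}_{L^\infty}^2+\norm{j}_{L^\infty}\big)y.
\end{equation*}
Here, $\norm{\nabla u}_{L^a}\leq Ca\norm{\omega}_{L^2\cap L^\infty}$ by \eqref{CZ}, while $\norm{\tilde u}_{L^\infty}^{2/a}\leq 1+\norm{\tilde u}_{L^\infty}$ and $y^{1/a}\leq 1+2\cE_0$. Consequently, there is a locally integrable function $g\geq 0$, independent of $a$, such that
\begin{equation}\label{osgood}
	y(t)\leq a\int_0^tg(\tau)y(\tau)^{1-\frac 1a}d\tau.
\end{equation}
If $z$ denotes the right-hand side of \eqref{osgood}, then $\frac d{dt}(z+\varepsilon)^{1/a}\leq g$ for every $\varepsilon>0$. It follows that $y(t)\leq\big(\int_0^tg\big)^a$. Letting $a\to\infty$, we see that $y(t)=0$ as long as $\int_0^tg<1$. The inequality \eqref{osgood} then holds from any such time onward, and finitely many repetitions cover any bounded interval. Thus $\bar W=W$, which completes the proof of Theorem \ref{main}. \qed

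\end{document}
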